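\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Not}[theorem]{Notation}

\title{Iwahori--Matsumoto presentations for symmetric spaces at every level and in every residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

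\begin{abstract}
Let $X=H\backslash G$ be a symmetric space of an arbitrary connected reductive group over a non-archimedean local field of characteristic different from $2$. We give a finite presentation of Iwahori--Matsumoto type for the Hecke module of functions on $X$ fixed by an Iwahori subgroup, or by any of its congruence subgroups. Shtotland described this module for split groups, in odd residue characteristic and at Iwahori level. In residue characteristic $2$ his formulas fail. We show that the Iwahori--Matsumoto relation is restored exactly when the level reaches the valuation of $2$, and we find the optimal radius of the generating set at lower levels. At Iwahori level we also obtain a presentation for every reductive spherical subgroup in characteristic zero.
\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field with normalized valuation $\nu$, ring of integers $\cO$, uniformizer $\varpi$ and residue characteristic $p$. We require $\operatorname{char}F\neq2$, but we allow $p=2$. Put $e=\nu(2)$.

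Let $\mathbf G$ be any connected reductive $F$-group and let $\sigma$ be an $F$-involution of $\mathbf G$. Write $G=\mathbf G(F)$, $H=G^\sigma$ and $X=H\backslash G$. The $H$-distinguished representations of $G$ are governed by the space $S(X)$ of locally constant compactly supported functions on $X$. This space is the union of the modules $S(X)^J$ over the Hecke algebras $\cH(G,J)$, where $J$ runs over the compact open subgroups.

Suppose that $\mathbf G$ is split, $p$ is odd and $J=I$ is an Iwahori subgroup. In this case Shtotland \cite{Sht} showed that the extended affine Weyl group $W_{aff}$ acts on $X/I$ with finitely many orbits. He used the action to compute the generators of $\cH(G,I)$ on $S(X)^I$, extending the formulas of Iwahori and Matsumoto \cite{IM}. His method rests on the existence and uniqueness up to $H$ of a $\sigma$-stable apartment through each chamber, which is not available for $p=2$.

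In this paper we describe the module without any of these three assumptions. We also reduce the description to finitely many generators and relations.

\subsection{Main results}

Let $\B$ be the reduced building of $G$, with Moy--Prasad groups $G_{y,t}$. Fix a chamber $C_0$ and an integer $r\geq0$. Put $I_r=G_{C_0,r}$ and $I_{r+}=G_{C_0,r+}$, so that $I=I_0$ is an Iwahori subgroup and $I_{0+}$ is its pro-$p$ radical. Throughout the paper,
$$J\in\{I_r,\,I_{r+}\},\qquad \cH=\cH(G,J),\qquad R=2\max(e-r,0),\qquad m=e+\max(e,r).$$
For odd $p$ we have $R=0$ and $m=r$. We give $J$ volume one and write $T_n=1_{JnJ}$. A simple affine reflection $s$ corresponds to a panel $f_s$ of $C_0$, and we fix a representative $\dot s\in G_{f_s,0}$. Finally, put $\tau(g)=g^{-1}\sigma(g)$.

Our first result concerns the orbits. It is proved in Sections \ref{s:orbits} and \ref{s:retract}.

\begin{theorem}\label{t:orbits}
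\begin{enumerate}
\item We have $HgJ=Hg'J$ if and only if $\tau(g'j)\in I_{m+}\tau(g)\sigma(I_{m+})$ for some $j\in J$.
\item There are $x_1,\dots,x_k\in X/J$ such that every $1_x$, $x\in X/J$, is a positive multiple of $1_{x_i}T_n$ for some $i$ and some $n\in G$. Moreover, $G=\bigcup_i Hg_iW_{aff}I$ for finitely many $g_i\in G$.
\end{enumerate}
\end{theorem}

Next we describe the action of $T_{\dot s}$. As in \cite{Sht}, the length $l_\sigma(x)$ of $x=HgJ$ is the gallery distance from $gC_0$ to $\sigma(gC_0)$.

\begin{Not}\label{n:setup}
Given $g\in G$ and a simple reflection $s$, put
$$x=HgJ,\quad x'=Hg\dot sJ,\quad C=gC_0,\quad C'=g\dot sC_0,\quad f=gf_s.$$
Suppose that $l_\sigma(x')=l_\sigma(x)+2$. An apartment containing $C'$ and $\sigma C'$ then contains $C$ and $\sigma C$. Let $\psi_f$ be the affine function on it that vanishes on $f$, is positive on $C$, and has a non-divisible root as gradient. Put $\delta=\sup_{y\in f}\psi_f(\sigma y)$.
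\end{Not}

\begin{theorem}\label{t:IM}
Suppose that $l_\sigma(x')=l_\sigma(x)+2$. Then $\delta>0$. If $\delta+2r>2e$, and hence always when $r\geq\nu(2)$, we have
$$1_xT_{\dot s}=1_{x'}.$$
For $J=I$ we then also have $1_{x'}T_{\dot s}=(q_s-1)1_{x'}+q_s1_x$, where $q_s=[I\dot sI:I]$.
\end{theorem}

Above level $\nu(2)$ a single formula covers all $x$ and $s$. Let $\fh$ be the Lie algebra of $H$, and let $\fg_f$ be the parahoric Lie algebra of a facet $f$.

\begin{theorem}\label{t:constants}
Let $J=I_r$ with $r>\nu(2)$, and put $\gamma(C,f)=[\fh\cap\fg_f:\fh\cap\fg_C]$. For all $g$ and $s$,
$$1_xT_{\dot s}=\gamma(C,f)\sum_z1_z,$$
where $z$ runs over the $J$-orbits in $Hg\dot sG_{f_s,r}$. There are $q_s/\gamma(C',f)$ of them.
\end{theorem}

We now come to the presentation, which holds at every level. Define $c^z_{x,s}$ by $1_xT_{\dot s}=\sum_zc^z_{x,s}1_z$. For $z=Hg'J$, the definition of convolution gives
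\begin{equation}\label{e:c}
c^z_{x,s}=\#\{kJ\subset J\dot s^{-1}J\mid Hg'kJ=x\}.
\end{equation}
Each of the finitely many conditions in this count is decided by Theorem \ref{t:orbits}(1).

\begin{defn}\label{d:M}
Let $Y\subset\B$ be $H$-stable, and let $\tilde I$ be the stabilizer of $C_0$ in $G$. The right $\cH$-module $M(Y)$ has one generator $[x]$ for each $x=HgJ$ such that $g\overline{C_0}$ meets $Y$. Its relations are
\begin{enumerate}
\item[(R1)] $[x]T_n=[xn]$ for $n\in\tilde I$;
\item[(R2)] $[x]T_{\dot s}=\sum_zc^z_{x,s}[z]$ whenever $g\overline{f_s}$ meets $Y$.
\end{enumerate}
Let $\alpha_Y:M(Y)\to S(X)^J$ be the homomorphism $[x]\mapsto1_x$.
\end{defn}

If $H\backslash Y$ is compact, there are finitely many generators and relations up to the center of $G$.

For $y\in\B$, form the vector $\sigma y-y$ in an apartment containing both points. Choose simple roots $\Delta$ for which this vector is dominant. For $\rho\geq0$ put
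$$Y_\rho=\{y\in\B\mid a(\sigma y-y)\leq\rho\text{ for all }a\in\Delta\}.$$
In particular $Y_0=\B^\sigma$. The following is our main theorem.

\begin{theorem}\label{t:main}
The space $H\backslash Y_R$ is compact, and $\alpha_{Y_R}:M(Y_R)\to S(X)^J$ is an isomorphism. In particular, $S(X)^J\cong M(\B^\sigma)$ for every $r\geq\nu(2)$.

Moreover, $Y_R$ is a polyhedral complex, of dimension $d$ say, and there is an exact sequence of finitely generated $\cH$-modules
$$0\to E_d\to\dots\to E_0\to S(X)^J\to0,\qquad
E_i=\bigoplus_{c}\big(S(G_{c,r+}\backslash G/J)\otimes\mathrm{or}_c\big)_{H_c}.$$
Here $c$ runs over the $i$-cells of $Y_R$ modulo $H$, the group $H_c$ is the stabilizer of $c$, and $\mathrm{or}_c$ is its orientation character. The $E_i$ are projective if $H$ meets the center of $G$ in a compact group.
\end{theorem}

The bounds in Theorems \ref{t:IM} and \ref{t:main} are optimal over every dyadic field and at every level.

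\begin{theorem}\label{t:sharp}
Let $p=2$ and $0\leq r<\nu(2)$. Let $G=SL_2(F)$ and let $H$ be the diagonal torus.
\begin{enumerate}
\item There are $g$ and $s$ with $l_\sigma(x')=l_\sigma(x)+2$ and $\delta+2r=2e$ for which the support of $1_xT_{\dot s}$ consists of two orbits.
\item For $\rho<R$ the map $\alpha_{Y_\rho}$ is not surjective.
\item There is no action of $W_{aff}$ on $X/I$ that the map $HgI\mapsto I\tau(g)I$ carries to the conjugation action on $I\backslash G/I=W_{aff}$.
\end{enumerate}
\end{theorem}

For odd $p$ the action of \cite{Sht} has the equivariance in (3). So that action does not extend to $p=2$, although its finiteness property survives as Theorem \ref{t:orbits}(2). The assumption $\operatorname{char}F\neq2$ is also necessary; see Section \ref{s:char2}.

Our last result leaves the symmetric setting. Definition \ref{d:M} makes sense for any closed subgroup $H$.

\begin{theorem}\label{t:spherical}
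Let $\operatorname{char}F=0$, with $p$ arbitrary. Let $\mathbf H\subset\mathbf G$ be a reductive $F$-subgroup and let $H=\mathbf H(F)$. Suppose that a minimal parabolic subgroup of $G$ has finitely many orbits on $X=H\backslash G$. Then, for $J=I$, there is a closed convex $H$-stable set $Y\subset\B$ such that $H\backslash Y$ is compact and $\alpha_Y$ is an isomorphism.
\end{theorem}

In this generality we do not determine the size of $Y$.

\subsection{Methods of proof}

We use no $\sigma$-stable apartments. They are replaced by a lifting statement. If $u$ lies in a root group that points from $y$ towards $\sigma y$, then $u\sigma(u)$ is fixed by $\sigma$ up to a commutator. When the commutator is congruent to $1$ beyond the level of $4$, it has a square root, and this corrects $u\sigma(u)$ to an element of $H$. This is the source of the condition $\delta+2r>2e$.

For Theorem \ref{t:main} we retract $\B$ onto $Y_R$, moving only in directions where the lifting applies. The retraction preserves the $H$-coinvariant homology of the Schneider--Stuhler complex \cite{SS}. Related contractions, towards a point of the building, appear in \cite{BKV,BS}. For Theorem \ref{t:spherical} we adapt the support projections of Meyer and Solleveld \cite{MS} to unbounded convex sets that need not be subcomplexes.

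\subsection{Structure of the paper}

Section \ref{s:prelim} collects background. Section \ref{s:orbits} classifies the orbits. Section \ref{s:IM} contains the lifting statement and proves Theorem \ref{t:IM}, and Section \ref{s:constants} proves Theorem \ref{t:constants}. The retraction is constructed in Section \ref{s:retract} and gives the presentation in Section \ref{s:pres}. Section \ref{s:sph} treats spherical subgroups. Section \ref{s:ex} contains the examples that prove optimality.

\subsection{Related works}

The closest work is \cite{Sht}. Its parametrization of Iwahori orbits was found independently by Broussous \cite{Bro}. For odd $p$ and general $\mathbf G$, Wang and Zou \cite{WZ} study $\sigma$-stable apartments and the $H$-orbits of chambers around a panel, in order to compute the distinction of the Steinberg representation. For odd $p$ and $J=I$, Theorems \ref{t:orbits}(2) and \ref{t:IM} are essentially contained in these papers. Chen and Yi \cite{CY1,CY2} construct sheaf-theoretic Iwahori--Hecke modules for loop spaces of symmetric varieties. Relative Cartan decompositions, which are related to Theorem \ref{t:orbits}(2), are due to Benoist and Oh \cite{BO} and to Delorme and S\'echerre \cite{DS}.

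Presentations of the algebra $\cH(G,I_r)$ go back to Howe \cite{How}; see \cite{GH} for a wider class of groups. In the group case at Iwahori level, our resolution is of the type constructed by Opdam and Solleveld \cite{OS}. It is known from \cite{Del,AAG} that $S(X)^J$ is finitely generated for symmetric $X$. That argument goes through finite multiplicities and does not exhibit generators or relations.

\section{Notations and Preliminaries}\label{s:prelim}

\subsection{The building}

Our reference is \cite{KP}. Facets are relatively open. An apartment $\A$ belongs to a maximal split torus, whose centralizer in $G$ we denote by $Z$. It carries a root system $\Phi$ and a set $\Psi$ of affine roots, with affine root groups $U_\psi$. These are normalized by $\nu$, so $\Psi+1=\Psi$. We write $W_{aff}$ for the Iwahori--Weyl group, so that $G=IW_{aff}I$.

The building is a locally finite CAT(0) complex. Any two facets lie in an apartment, and an apartment contains every minimal gallery between two of its chambers. Two apartments meet in an intersection of half-apartments, and some element of $G$ fixes this intersection pointwise and carries one apartment to the other. The $F$-automorphisms of $\mathbf G$ act on $\B$ compatibly with all these structures.

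\subsection{Moy--Prasad groups}

We use the minimal congruent filtration on tori, so that no tameness assumption is needed. For the following facts see \cite[\S\S5, 8]{Yu} and \cite[Chapter 13]{KP}.

\begin{enumerate}
\item[(P1)] For $y\in\A$ and $t\geq0$, the group $G_{y,t}$ is generated by a subgroup $Z_t\subset Z$ independent of $y$, and by the $U_\psi$ with $\psi(y)\geq t$. For $t>0$ it has an Iwahori factorization. The group $G_{y,0}$ is parahoric and $G_{y,0+}$ is pro-$p$.
\item[(P2)] We have $[G_{y,t},G_{y,t'}]\subset G_{y,t+t'}$, and $\theta(G_{y,t})=G_{\theta y,t}$ for every $F$-automorphism $\theta$.
\item[(P3)] The groups $G_{y,0}$ and $G_{y,0+}$ are the $\cO$-points of smooth affine models $\cG_y$ and $\cG_y^+$ of $\mathbf G$. The special fiber of $\cG_y^+$ is unipotent. For an integer $n\geq1$, the kernels of reduction modulo $\varpi^n$ are $G_{y,n}$ and $G_{y,n+}$ respectively.
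\end{enumerate}

Put $K_y=G_{y,r+}$. This group is generated by $Z_{r+}$ and the $U_{\psi+r}$ with $\psi(y)>0$. Both $K_y$ and $G_{y,r}$ depend only on the facet of $y$. For a chamber $C=gC_0$ put $J_C=gJg^{-1}$. If $C\subset\A$, then $J_C=K_CZ_r$ when $J=I_r$, and $J_C=K_C$ when $J=I_{r+}$.

\begin{lemma}\label{l:groups}
\begin{enumerate}
\item Let $y,z\in\A$, with $y$ in the closure of the facet of $z$. Then $K_y\subset K_z\subset G_{z,r}\subset G_{y,r}$. The group $K_z$ is generated by its normal subgroup $K_y$ and the $U_{\psi+r}$ with $\psi(y)=0<\psi(z)$.
\item If $z\in[y,y']$ is close enough to $y$, then $K_z=K_y(K_z\cap K_{y'})$.
\item If $z\in[y,y']$, then $G_{y,r}\cap G_{y',r}\subset G_{z,r}$.
\item If distinct chambers $C,C'$ share a panel $f$, then $K_{C'}\cap G_{C,r}=K_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is read off from the generators. Part (2) follows, since $\psi(y)=0<\psi(z)$ implies $\psi(y')>0$. For $r>0$, uniqueness of the Iwahori factorization allows us to check (3) and (4) in $Z$ and in each root group, where they are clear. For $r=0$, part (3) follows from the convexity of fixed point sets. Part (4) then says that, in the reductive quotient at $f$, a Borel subgroup meets the opposite unipotent radical trivially.
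\end{proof}

\subsection{The Hecke algebra}

The algebra $\cH$ acts on functions from the right, by $(\varphi T)(g)=\int\varphi(gk^{-1})T(k)\,dk$. Put $V=S(G/J)$. It has commuting actions of $G$ on the left and $\cH$ on the right. Since $H$ is unimodular, integration over $H$ gives an isomorphism of $\cH$-modules
\begin{equation}\label{e:iota}
\iota:V_H\to S(X)^J,\qquad 1_{gJ}\mapsto\mu(x)1_x.
\end{equation}
Here $x=HgJ$ and $\mu(x)=\operatorname{vol}_H(H\cap gJg^{-1})$.

\begin{lemma}\label{l:local}
Let $y\in\overline{C_0}$ and $P=G_{y,0}$.
\begin{enumerate}
\item The algebra $\cH(P,J)$ is generated by the $T_i$ with $i\in I$ and the $T_{\dot s}$ with $y\in\overline{f_s}$.
\item Convolution is an isomorphism $S(P/J)\otimes_{\cH(P,J)}\cH\to V^{K_y}$. In particular, $V^{K_y}$ is a finitely generated projective $\cH$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $l(ws)>l(w)$. An affine root that vanishes on $wf_s$ and is positive on $wC_0$ is positive on $C_0$. By Lemma \ref{l:groups}(1), $J_{wC_0}\subset J\,J_{wsC_0}$. Hence $J\dot wJ\dot sJ=J\dot w\dot sJ$, and $T_{\dot w}T_{\dot s}$ is a positive multiple of $T_{\dot w\dot s}$. As $I$ normalizes $J$, the Bruhat decomposition of $P$ gives (1).

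The space $V^{K_y}$ is a representation of the finite group $P/K_y$, and its $J$-invariants are $\cH$. By semisimplicity, (2) follows once we know that these invariants generate it. Given $g\in G$, let $C$ be the first chamber met by the segment from $y$ to a point of $gC_0$. Lemma \ref{l:groups}(2) gives $J_C\subset K_yJ_{gC_0}$. So $K_ygJ=J_CgJ$, and the basis vector $1_{K_ygJ}$ is fixed by $J_C$. This group is a $P$-conjugate of $J$.
\end{proof}

\subsection{The Schneider--Stuhler complex}

Let $Y$ be an $H$-stable subcomplex of an $H$-invariant, locally finite polyhedral subdivision of $\B$. Put
$$C_i(Y)=\bigoplus_{c\subset Y,\ \dim c=i}V^{K_c}\otimes\mathrm{or}_c,$$
with the cellular differential and the augmentation $C_0(Y)\to V$ given by summation.

We use \cite[Theorem 2.4]{MS} in the following form. Suppose that compact open subgroups $K_y$ are attached equivariantly to the vertices of $\B$, and that:
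\begin{itemize}
\item $K_yK_z=K_zK_y$ when $y$ and $z$ are adjacent;
\item $K_z\subset K_yK_{y'}$ when $z$ is adjacent to $y$ and lies in every apartment containing $y$ and $y'$.
\end{itemize}
Attach to a facet the product of the groups of its vertices. Then $C_\bullet(\B)$ is a resolution of $\sum_yV^{K_y}$.

\begin{prop}\label{p:SS}
The complex $C_\bullet(\B)_H$ is a resolution of $V_H$.
\end{prop}

\begin{proof}
For a facet $f$, the groups of its vertices are normal in $K_f$ and generate it. This gives the first condition and identifies the group attached to $f$. In the second condition, $\psi(z)>0$ forces $\psi(y)>0$ or $\psi(y')>0$. Thus every generator of $K_z$ lies in $K_y$ or in $K_{y'}$, and $K_z$ normalizes $K_y$. So the second condition holds as well. Clearly $\sum_yV^{K_y}=V$.

Every term of the exact complex $C_\bullet(\B)\to V\to0$ has a basis that $H$ permutes up to sign, with compact open stabilizers. The terms are therefore projective smooth $H$-modules. So the complex splits, and it stays exact after taking coinvariants.
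\end{proof}

\section{Orbits on symmetric spaces}\label{s:orbits}

We begin with a form of Hensel's lemma. For odd $p$ the argument is standard, and it is used in \cite{Sht,WZ}.

\begin{prop}\label{p:hensel}
If $y\in\B$ and $\tau(g)\in G_{y,m+}$, then $g\in HK_y$.
\end{prop}

\begin{proof}
Put $b=\tau(g)$, so that $\sigma(b)=b^{-1}$. It suffices to find $c\in K_y$ with $c^2=b$ and $\sigma(c)=c^{-1}$, because then $\tau(gc)=c^{-1}b\sigma(c)=1$. For odd $p$, take the square root of $b$ in the procyclic pro-$p$ group that it generates.

Let $p=2$, so that $F$ has characteristic zero. Embed $\cG_y^+$ as a closed subgroup of $GL_N$ over $\cO$. By (P3), the matrix $\varpi^{-m}(b-1)$ is integral. Its reduction lies in the Lie algebra of a unipotent group, and is therefore nilpotent. Since $m\geq2e$, we can write $b=1+4A$ with $A\in\varpi^{m-2e}M_N(\cO)$ and $A^k\to0$. Consider
$$E(\lambda)=\sum_{k\geq0}\binom{\lambda/2}{k}(4A)^k=\sum_{k\geq0}\frac{2^k}{k!}\,\lambda(\lambda-2)\cdots(\lambda-2k+2)\,A^k.$$
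We have $2^k/k!\in2\Z_2$ for $k\geq1$. So the entries of $E$ are power series in $\lambda$ whose coefficients tend to zero, and $E(\lambda)\equiv1\pmod{\varpi^{m-e}}$ for $\lambda\in\cO$.

For $n\in\Z$ we have $E(2n)=b^n$. Hence the assertions
$$E(\lambda)E(-\lambda)=1,\quad E(\lambda)^2=E(2\lambda),\quad E(\lambda)\in G,\quad\sigma(E(\lambda))=E(-\lambda)$$
hold for $\lambda\in2\Z$. Each of them is the vanishing of finitely many power series convergent on $\cO$. By Strassmann's theorem, a nonzero series of this kind has finitely many zeros in $\cO$. So the assertions hold for all $\lambda\in\cO$. Take $c=E(1)$. By (P3) it lies in $G_{y,(m-e)+}\subset K_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:orbits}(1)]
The condition is clearly necessary. Conversely, suppose that $\tau(g'j)=k_1\tau(g)\sigma(k_2)$ with $k_1,k_2\in I_{m+}\subset J$. Put $g''=g'jk_2^{-1}$. Then
$$\tau(g''g^{-1})=g\,\tau(g'')\,\sigma(g)^{-1}=gk_2k_1g^{-1}\in G_{gC_0,m+}.$$
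By Proposition \ref{p:hensel}, $g''\in HK_{gC_0}g\subset HgJ$.
\end{proof}

\begin{cor}\label{c:compact}
For every $t$, the set $\{y\in\B\mid d(y,\sigma y)\leq t\}$ is compact modulo $H$.
\end{cor}

\begin{proof}
The enlarged building is the product of $\B$ with a vector space on which $\sigma$ acts linearly. The group $G$ acts on it properly, and the translates of some compact set $D$ cover it. Write $(y,0)=gy_0$ with $y_0\in D$. If $d(y,\sigma y)\leq t$, then $d(y_0,\tau(g)\sigma y_0)\leq t$. So $\tau(g)$ lies in a fixed compact set. By Theorem \ref{t:orbits}(1), there are finitely many possibilities for $HgJ$.
\end{proof}

\section{Iwahori--Matsumoto relations}\label{s:IM}

The following lifting statement is the key computation of the paper.

\begin{prop}\label{p:key}
Let $\A$ be an apartment containing $y$ and $\sigma y$. Let $\psi$ be an affine root of $\A$ with $\psi(y)=0$ and $\psi(\sigma y)>R$. Then $U_{\psi+r}\subset HK_y$.
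\end{prop}

\begin{proof}
Let $u\in U_{\psi+r}$. Then $u\in G_{y,r}\cap G_{\sigma y,(r+R)+}$, so $\sigma(u)\in G_{y,(r+R)+}\subset K_y$. By (P2),
$$\tau(u\sigma(u))=\sigma(u)^{-1}u^{-1}\sigma(u)u\in G_{y,(2r+R)+}.$$
We have $2r+R=2\max(e,r)\geq m$. Proposition \ref{p:hensel} gives $u\sigma(u)\in HK_y$, and hence $u\in HK_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:IM}]
There is a minimal gallery $C',C,\dots,\sigma C,\sigma C'$. It crosses the wall of $f$ only at its first step. So $\psi_f$ is positive on $\sigma C$ and on $\sigma C'$, and therefore on their common open panel $\sigma f$. Thus $\delta>0$, and the assumption $\delta+2r>2e$ becomes $\delta>R$. Choose $y\in f$ with $\psi_f(\sigma y)>R$.

We first find the support. An affine root that vanishes at $y$ and is positive on $C$ equals $\psi_f$ or $2\psi_f$. By Lemma \ref{l:groups}(1) and Proposition \ref{p:key}, $K_C=(H\cap K_C)K_y$. It follows that $J_C\subset HJ_{C'}$. The support of $1_xT_{\dot s}$ is therefore
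$$HgJ\dot sJ=HJ_Cg\dot sJ=Hg\dot sJ=x'.$$

By \eqref{e:c}, the value on $x'$ is the number of cosets $jgJ$, with $j\in J_{C'}$, that lie in $HgJ$. Suppose that $jgJ=hgJ$ with $h\in H$. Then $h\in jJ_C\subset G_{y,r}$. Applying $\sigma$ gives $h\in G_{\sigma y,r}$. The segment $[y,\sigma y]$ meets $C$, so $h\in G_{C,r}$ by Lemma \ref{l:groups}(3). Hence $j\in J_{C'}\cap G_{C,r}$. This group lies in $J_C$: this is trivial for $J=I_r$, and follows from Lemma \ref{l:groups}(4) for $J=I_{r+}$. So $jgJ=gJ$, and the value is $1$.

The last assertion follows from the relation $T_{\dot s}^2=(q_s-1)T_{\dot s}+q_s$ in $\cH(G,I)$.
\end{proof}

\section{The structure constants above level $\nu(2)$}\label{s:constants}

In this section $J=I_r$ and $r>e$. For a smooth affine $\cO$-group, the quotient of the $r$-th congruence subgroup by the next one is functorially the Lie algebra of the special fiber. Applied to $\cG_C\to\cG_f$, this gives an isomorphism
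\begin{equation}\label{e:MP}
G_{f,r}/G_{C,r}\cong\fg_f/\fg_C
\end{equation}
of abelian groups of order $q_s$.

\begin{lemma}\label{l:lie}
Under \eqref{e:MP}, the image of $H\cap G_{f,r}$ corresponds to the image of $\fh\cap\fg_f$.
\end{lemma}

\begin{proof}
Let $p=2$. Since $r>e$, the logarithm and the exponential are inverse bijections between $G_{f,r}$ and $\varpi^r\fg_f$. They match $\sigma$-fixed elements on the two sides, and $\varpi^{-r}\log$ induces \eqref{e:MP}.

Let $p$ be odd, and let $\cG$ be the connected Bruhat--Tits model of $f\cup\sigma f$. Its big cell shows that its $r$-th congruence subgroup is $G_{f,r}\cap G_{\sigma f,r}$ and that its Lie algebra is $\fg_f\cap\fg_{\sigma f}$. The involution acts on $\cG$, and the fixed scheme $\cG^\sigma$ is smooth because $2$ is invertible \cite[Proposition 3.4]{Edi}. The $r$-th congruence subgroup of $\cG^\sigma$ is $H\cap G_{f,r}$, and its Lie algebra is $\fh\cap\fg_f$. Now apply functoriality to $\cG^\sigma\to\cG_f$.
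\end{proof}

\begin{proof}[Proof of Theorem \ref{t:constants}]
The group $G_{f_s,r}/K_{f_s}$ is abelian, and it is generated by the images of $J$ and $\dot sJ\dot s^{-1}$. Hence $J\dot sJ=G_{f_s,r}\dot s=\dot sG_{f_s,r}$.

The function $1_x*1_{G_{f_s,r}}$ is supported on $HgG_{f_s,r}$, where it has the constant value $[H\cap G_{f,r}:H\cap G_{C,r}]$. By Lemma \ref{l:lie} this value is $\gamma(C,f)$. Translating by $\dot s$ gives the formula. The orbits in the support correspond to $(H\cap G_{f,r})\backslash G_{f,r}/G_{C',r}$. By the same lemma, this set has $q_s/\gamma(C',f)$ elements.
\end{proof}

\section{A retraction of the building}\label{s:retract}

We return to general $r$ and $J$. Let $v$ be a vector in the direction space of an apartment, and choose simple roots $\Delta$ for which $v$ is dominant. Define $\eta(v)$ by
$$a(\eta(v))=\max(a(v)-R,0)\qquad(a\in\Delta).$$
Two choices of $\Delta$ differ by a product of simple reflections that fix $v$, and these also fix $\eta(v)$. So $\eta$ is well defined and continuous. It commutes with the automorphisms of $\Phi$, including $-1$. Expanding a root $b$ in simple roots, we see that $b(\eta(v))$ lies between $0$ and $b(v)$, and that
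\begin{equation}\label{e:eta}
b(\eta(v))>0\quad\Longrightarrow\quad b(v)>R.
\end{equation}

For $y\in\B$ and $t\in[0,1]$, choose an apartment containing $y$ and $\sigma y$, and put
$$h_t(y)=y+\tfrac t2\,\eta(\sigma y-y).$$

\begin{prop}\label{p:retract}
The maps $h_t$ form an $H$-equivariant deformation retraction of $\B$ onto $Y_R$. Let $y'=h_t(y)$ with $t<1$, and let $z=h_{t'}(y)$ with $t'>t$ close enough to $t$. Then
$$H_z=H_{y'}\qquad\text{and}\qquad K_z=(H\cap K_z)K_{y'}.$$
\end{prop}

\begin{proof}
Write $v=\sigma y-y$ and $\eta=\eta(v)$. The point $h_t(y)$ lies in every half-apartment of the chosen apartment that contains $y$ and $\sigma y$. It is therefore independent of the apartment. It follows that $h_t$ commutes with $H$ and with $\sigma$. Continuity can be checked on each closed chamber, where a single apartment serves for all points.

We have $\sigma h_t(y)=h_t(\sigma y)=\sigma y-\frac t2\eta$. Hence
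$$\sigma h_t(y)-h_t(y)=v-t\eta,\qquad\eta(v-t\eta)=(1-t)\eta.$$
The set $Y_R$ is exactly where $\eta$ vanishes. So $h_t$ fixes $Y_R$ pointwise, and $h_1(\B)=Y_R$. The formula also shows that the path starting at $h_t(y)$ is the remaining part of the path of $y$. For the last assertion we may therefore assume that $y'=y$.

Equivariance gives $H_y\subset H_z$. The opposite inclusion holds for $z$ near $y$, because $H$ acts by isometries with discrete orbits. If $\psi(y)=0<\psi(z)$, then $\psi(\sigma y)>R$ by \eqref{e:eta}. The formula for $K_z$ now follows from Lemma \ref{l:groups}(1) and Proposition \ref{p:key}.
\end{proof}

The distance $d(y,\sigma y)$ is bounded on the closed set $Y_R$. By Corollary \ref{c:compact}, the space $H\backslash Y_R$ is compact.

\begin{proof}[Proof of Theorem \ref{t:orbits}(2)]
Let $g_1C_0,\dots,g_kC_0$ represent the $H$-orbits of chambers whose closure meets $Y_R$, and put $x_i=Hg_iJ$. Let $x=HgJ$ and choose $y\in C=gC_0$. For $t<1$ close to $1$, the points $h_t(y)$ lie in one chamber $C_1$, whose closure meets $Y_R$. After changing $g$ by an element of $H$, we may assume that $C_1=g_iC_0$.

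The path of $y$ meets finitely many facets. Applying Proposition \ref{p:retract} and Lemma \ref{l:groups}(1) to them in turn gives $K_{C_1}\subset HK_C$. Hence $J_{C_1}\subset HJ_C$. For $n=g_i^{-1}g$, the support of $1_{x_i}T_n$ is $HJ_{C_1}gJ=x$. This proves the first assertion.

For $J=I$, write $InI=I\dot wI$. Then $x=Hg_iI\dot wI$. Since $x$ is a single orbit, $x=Hg_i\dot wI$.
\end{proof}

\section{Generators and relations}\label{s:pres}

\subsection{The resolution}

On a facet, the functions $y\mapsto b(\sigma y-y)$ with $b\in\Phi$ are affine. The set of these functions does not depend on the apartment. Cutting each facet along their level sets at $0$ and at $R$ gives an $H$-invariant polyhedral subdivision of $\B$, in which $Y_R$ is a subcomplex. For $R=0$, the cells of $Y_R$ are the sets $f^\sigma$, where $f$ is a $\sigma$-stable facet.

\begin{prop}\label{p:res}
The complex $C_\bullet(Y_R)_H$ is a resolution of $V_H$.
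\end{prop}

\begin{proof}
\textbf{Step 1: a sheaf.} Put $Q=H\backslash\B$ and $Q'=H\backslash Y_R$. We define a sheaf $\cF$ on $Q$. For an $H$-stable open set $U\subset\B$, a section over $H\backslash U$ is an $H$-invariant family of functionals $\ell_y\in(V^{K_y})^*$, $y\in U$, such that $\ell_z=\ell_y|_{V^{K_z}}$ for all $z$ close enough to $y$. The stalk at the image of $y$ is $\Hom_{H_y}(V^{K_y},\CC)$.

The stabilizer of a cell acts on that cell through a finite group. The filtration by skeleta therefore shows that, for $Y=\B$ and for $Y=Y_R$, the groups $H^*(H\backslash Y,\cF)$ are computed by the complex $\Hom_H(C_\bullet(Y),\CC)$. This is the dual of $C_\bullet(Y)_H$. By Proposition \ref{p:SS}, it suffices to show that
$$\operatorname{res}:H^*(Q,\cF)\to H^*(Q',\cF)$$
is an isomorphism.

\textbf{Step 2: one path.} Let $h:Q\times[0,1]\to Q$ be induced by the maps $h_t$, and put $\mathcal E=h^{-1}\cF$. On a fiber $\{y\}\times[0,1]$, this sheaf is constant on the open intervals of a subdivision $0=t_0<\dots<t_k=1$.

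Let $y'$ and $z$ be as in Proposition \ref{p:retract}. Then $V^{K_z}$ is the space of invariants in $V^{K_{y'}}$ of the compact normal subgroup $H\cap K_z$ of $H_{y'}=H_z$. So restriction gives an isomorphism
$$\Hom_{H_{y'}}(V^{K_{y'}},\CC)\to\Hom_{H_z}(V^{K_z},\CC).$$
In other words, each map $\mathcal E_{t_i}\to\mathcal E_{(t_i,t_{i+1})}$ is bijective. The cellular differential $\bigoplus_i\mathcal E_{t_i}\to\bigoplus_i\mathcal E_{(t_i,t_{i+1})}$ is thus surjective, and its kernel projects isomorphically onto $\mathcal E_1$.

\textbf{Step 3: all paths.} Let $i_0,i_1:Q\to Q\times[0,1]$ be the inclusions of the two ends. By Step 2 and proper base change for the projection to $Q$, the map
$$i_1^*:H^*(Q\times[0,1],\mathcal E)\to H^*(Q,h_1^{-1}\cF)$$
is an isomorphism. Regard $h_1$ as a map $Q\to Q'$, and put
$$\theta=i_0^*\,(i_1^*)^{-1}\,h_1^*:H^*(Q',\cF)\to H^*(Q,\cF).$$
For $\xi\in H^*(Q,\cF)$ we have $i_1^*h^*\xi=h_1^*\operatorname{res}\xi$ and $i_0^*h^*\xi=\xi$. So $\theta\circ\operatorname{res}=1$. The construction of $\theta$ commutes with restriction to $Q'$, where the homotopy is constant. So $\operatorname{res}\circ\,\theta=1$.
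\end{proof}

\subsection{The presentation}

For an $H$-stable set $Y\subset\B$, let $L(Y)$ be the colimit of the spaces $V^{K_f}$ over the facets $f$ that meet $Y$. The transition maps are the inclusions $V^{K_{f'}}\subset V^{K_f}$ for $f\subset\overline{f'}$. The next lemma holds for every closed unimodular subgroup $H$.

\begin{lemma}\label{l:LM}
There is a surjection $L(Y)_H\to M(Y)$ whose composite with $\alpha_Y$ is the natural map $L(Y)_H\to V_H\cong S(X)^J$.
\end{lemma}

\begin{proof}
Let $f$ be a facet that meets $Y$. Choose $g_0$ with $f\subset g_0\overline{C_0}$, and put $P=G_{g_0^{-1}f,0}$. Consider the linear map $1_x\mapsto[x]$, defined on the span of the orbits $x\subset Hg_0P$. By (R1), (R2) and Lemma \ref{l:local}(1), it is $\cH(P,J)$-linear. Composing it with \eqref{e:iota} gives an $\cH(P,J)$-linear map $S(g_0P/J)\to M(Y)$. By Lemma \ref{l:local}(2), this extends to an $\cH$-linear map $\beta_f:V^{K_f}\to M(Y)$.

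The set of $g$ with $f\subset g\overline{C_0}$ is $g_0P\tilde I$. By (R1), for every such $g$ we have
$$\beta_f(1_{gJ})=\mu(HgJ)\,[HgJ].$$
These functions $1_{gJ}$ generate $V^{K_f}$ over $\cH$, so the formula characterizes $\beta_f$. It shows that the $\beta_f$ are compatible with the transition maps and with $H$, and that $\alpha_Y\beta_f=\iota$. Their images are submodules, and together they contain all the generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Compactness was shown in Section \ref{s:retract}. We have maps
$$H_0\big(C_\bullet(Y_R)_H\big)\to L(Y_R)_H\to M(Y_R)\to S(X)^J.$$
The first two are surjective, and the composite is bijective by Proposition \ref{p:res}. So all three are bijective.

We have $E_i=C_i(Y_R)_H$, so exactness is Proposition \ref{p:res}. Finite generation follows from compactness and Lemma \ref{l:local}(2). If $H$ meets the center in a compact group, then each $H_c$ is compact. The corresponding summand of $E_i$ is then a direct summand of the projective module $V^{K_c}$.
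\end{proof}

\section{Reductive spherical subgroups}\label{s:sph}

In this section $\operatorname{char}F=0$ and $\mathbf H$ is a reductive $F$-subgroup of $\mathbf G$.

\subsection{Convex sets}

Let $\overline{\mathbf H}$ be the image of $\mathbf H$ in the adjoint group $\mathbf G_{ad}$. The quotient $\mathbf G_{ad}/\overline{\mathbf H}$ is affine. So it is the closed orbit of a rational vector $\xi$ in some faithful representation of $\mathbf G_{ad}$.

By \cite{Lan}, there is an equivariant map $y\mapsto\|\cdot\|_y$ from $\B$ to the space of norms on this representation, which sends each apartment affinely into an apartment. Put
$$Y(t)=\{y\in\B\mid\log\|\xi\|_y\leq t\}.$$
In any apartment, $Y(t)$ is given by finitely many affine inequalities. Up to sign, their linear parts are weights of the representation. So $Y(t)$ is closed, convex and $H$-stable.

The set $Y(t)$ is also compact modulo $H$. Indeed, if $gy_0\in Y(t)$ with $y_0\in\overline{C_0}$, then $g^{-1}\xi$ is bounded. The orbit map of $\mathbf G_{ad}(F)/\overline{\mathbf H}(F)$ is proper, and the image of $H$ has finite index in $\overline{\mathbf H}(F)$.

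\begin{prop}\label{p:inj}
For $Y=Y(t)$ and every $J$ as in the introduction, the map $\alpha_Y$ is injective.
\end{prop}

\begin{proof}
By Lemma \ref{l:LM}, it suffices to show that $L(Y)\to V$ is a split injection of $H$-modules. We may assume that $Y$ contains a point $o$, and we put $|y|=d(o,y)$. Give $V$ the $L^2$ inner product, and let $A_y$ denote averaging over $K_y$.

For $y\in Y$, let $D_y$ be the sum of the spaces $V^{K_z}$ over all $z\in Y$ such that $|z|<|y|$ and the closure of the facet of $z$ contains $y$. It is the image in $V^{K_y}$ of a self-adjoint idempotent in the group algebra of the finite group $G_{y,0}/K_y$. So there is an orthogonal decomposition
$$V^{K_y}=D_y\oplus N_y.$$
Let $f$ be the facet of $y$. Then $N_y=0$ unless $y$ is the point of $\overline f\cap Y$ nearest to $o$. In particular, a bounded set contains only finitely many $y$ with $N_y\neq0$.

\textbf{Step 1: the $N_y$ span $L(Y)$.} Let $f$ meet $Y$, and let $y$ be the point of $\overline f\cap Y$ nearest to $o$. Then $V^{K_f}\subset N_y+D_y$, and $D_y$ comes from facets that meet $Y$ closer to $o$. Since $\B$ is locally finite, we conclude by induction on $|y|$.

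\textbf{Step 2: the $N_y$ are mutually orthogonal.} Let $y\neq y'$ be points of $Y$ with $|y'|\leq|y|$. A point $z\neq y$ of $[y,y']$ close to $y$ lies in $Y$, and $|z|<|y|$ by the CAT(0) inequality. By Lemma \ref{l:groups}(2), $A_yV^{K_{y'}}\subset V^{K_z}\subset D_y$. Hence $V^{K_{y'}}\perp N_y$.

Steps 1 and 2 show that $L(Y)$ maps isomorphically onto the $H$-stable subspace $V_Y=\bigoplus_yN_y$ of $V$.

\textbf{Step 3: each $\varphi\in V$ is orthogonal to almost all $N_y$.} Choose $n>0$ such that $G_{o,n}$ fixes $\varphi$. Let $y\in Y$ be far from $o$. Work in an apartment containing both points, and put $v=o-y$. Let $\Lambda$ consist of the roots, the weights of the representation, and their negatives.

The kernels of the nonzero elements of $\Lambda$ cut the direction space into pointed cones. Write $v=\sum_{i=1}^kc_i\eta_i$, where $c_i\geq0$ and the $\eta_i$ are the unit vectors on the edges of a closed cone containing $v$. Some $i$ satisfies $c_i\langle\eta_i,v\rangle\geq|y|^2/k$. For this $i$ we have $\langle\eta_i,v\rangle>0$ and $c_i\geq|y|/k$. If $\lambda\in\Lambda$ and $\lambda(\eta_i)>0$, then $\lambda$ is non-negative on the cone, so $\lambda(v)\geq c_i\lambda(\eta_i)$. There are finitely many cones, and all apartments are conjugate. So once $|y|$ exceeds a bound depending only on $n$, we have
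$$\lambda\in\Lambda,\ \lambda(\eta_i)>0\quad\Longrightarrow\quad\lambda(v)>n.$$

Put $z=y+\epsilon\eta_i$ with $\epsilon>0$ small. Then $|z|<|y|$. Also $z\in Y$. Indeed, a defining affine function that increases along $\eta_i$ is strictly smaller at $y$ than at $o$, so its inequality is strict at $y$. Finally, if $\psi(y)=0<\psi(z)$, then $\psi(o)>n$, so $U_{\psi+r}$ fixes $\varphi$. By Lemma \ref{l:groups}(1), $A_y\varphi\in V^{K_z}\subset D_y$. Hence $\varphi\perp N_y$.

Subtracting from $\varphi$ its finitely many nonzero projections to the $N_y$ shows that $V=V_Y\oplus V_Y^\perp$. This is the required splitting.
\end{proof}

\subsection{Proof of Theorem \ref{t:spherical}}

The sets $Y(t)$ exhaust $\B$. By Proposition \ref{p:inj}, it remains to see that $S(X)^I$ is finitely generated. We recall the standard argument.

Let $ZU$ be a minimal parabolic subgroup attached to an apartment containing $C_0$. For every smooth representation $\Pi$, the projection $\Pi^I\to(\Pi_U)^{Z_0}$ is bijective \cite[Theorem 7.9]{BK}. For $z$ in the positive cone of $Z$, it carries the invertible Hecke operator of $IzI$ to a multiple of the action of $z$. So it suffices to show that $(S(X)_U)^{Z_0}$ is finitely generated over $\CC[Z/Z_0]$.

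The finitely many $ZU$-orbits on $X$ give a finite filtration of $S(X)$ whose graded pieces are quotients of $S(ZU)$. The functor $\Pi\mapsto(\Pi_U)^{Z_0}$ is exact, and it takes $S(ZU)$ to a cyclic $\CC[Z/Z_0]$-module. This proves the theorem.\qed

\section{Examples}\label{s:ex}

\subsection{The diagonal torus of $SL_2$ over a dyadic field}

We prove Theorem \ref{t:sharp}. Here $\sigma$ is conjugation by $\operatorname{diag}(1,-1)$, and $\B$ is a tree, whose edges we give length one. Put
$$u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad\dot s=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Identify the standard apartment with $\mathbb R$, so that $u(b)$ fixes exactly the points $\geq-\nu(b)$. Take $C_0=(0,1)$, and let $o$ be the vertex $0$.

Put $g=u(\varpi^{r-2e})$ and $y=go$. Then $g^{-1}\sigma y=u(-2\varpi^{r-2e})o$. So the segment $[y,\sigma y]$ has length $2(e-r)=R\geq2$, and its first edge is $C=gC_0$. It follows that $l_\sigma(x')=l_\sigma(x)+2$ and $\delta=2(e-r)$.

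\medskip\noindent\textbf{Part (1).} The support of $1_xT_{\dot s}$ is the union of the orbits
$$z_b=Hu\big(\varpi^{r-2e}(1+4b)\big)\dot sJ,\qquad b\in\cO/\varpi.$$
We have
$$u(-\beta')\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}u(\beta)=\begin{pmatrix}t&t\beta-t^{-1}\beta'\\0&t^{-1}\end{pmatrix}.$$
Hence $z_b=z_{b'}$ if and only if there is $t$ with $\operatorname{diag}(t,t^{-1})\in J$ and
$$t^2\equiv1+4(b'-b)\pmod{4\varpi}.$$
The congruence forces $t=1+2c$ with $c\in\cO$. The condition $\operatorname{diag}(t,t^{-1})\in J$ is then automatic, since $r<e$. As $t^2=1+4(c^2+c)$, we have $z_b=z_{b'}$ exactly when $b'-b$ is of the form $c^2+c$ in the residue field. These elements form a subgroup of index two. So there are two orbits.

\medskip\noindent\textbf{Part (2).} The vertex $y$ is a leaf of the subtree $Y_R$, and $C$ is the only edge of $Y_R$ at $y$. The function $1_{H_yg\dot sJ}\in V^{K_y}$ is fixed by the compact group $H_y$. It is not fixed by $K_C$, because $K_Cg\dot sJ=gJ\dot sJ$ meets two orbits by part (1). So there is a nonzero $H_y$-invariant functional on $V^{K_y}/V^{K_C}$.

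This functional defines a nonzero section of $\cF$ over $H\backslash Y_R$, supported at the image of $y$. By Proposition \ref{p:res}, the section comes from a nonzero functional on $S(X)^J$. For $\rho<R$, that functional vanishes on $\iota(V^{K_z})$ for all $z\in Y_\rho$. By Lemma \ref{l:LM}, it vanishes on the image of $\alpha_{Y_\rho}$.

\medskip\noindent\textbf{Part (3).} Take $r=0$ and $J=I$, and let $w\in W_{aff}$ be the image of $x$. Then $l(sws)=l(w)+2$. The fibers of $X/I\to W_{aff}$ over $w$ and $sws$ are finite by Theorem \ref{t:orbits}(1).

Send an edge $C'$ in position $sws$ to the next edge on the way to $\sigma C'$. This induces a map from the fiber over $sws$ to the fiber over $w$. It is surjective, since every edge that is $s$-adjacent to an edge in position $w$ is in position $sws$. By part (1) it is not injective. So the two fibers have different sizes, whereas an action as in (3) would put them in bijection.\qed

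\subsection{A field of characteristic $2$}\label{s:char2}

Let $\operatorname{char}F=2$ and $G=SL_2(F)$, and let $\sigma$ be conjugation by $\left(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\right)$. A fixed element has the form $\left(\begin{smallmatrix}a&b\\ \varpi b&a\end{smallmatrix}\right)$ with $(a+1)^2=\varpi b^2$. Comparing valuations gives $b=0$ and $a=1$. So $H$ is trivial and $S(X)^J=S(G/J)$.

A finitely generated submodule of $S(G/J)$ is fixed on the left by an open subgroup of $G$, and the whole module is not. So no finite presentation exists at any level.

\end{document}
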